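# Doubly exponential heating times in the frequency window of a shaken optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floquet engineering in an optical lattice needs a drive that is fast on the scale of the tunneling energy $J$ and slow on the scale of the band gap $\Delta$. Two-band simulations of four atoms by Sun and Eckardt indicated that the usable number of tunneling times grows with the lattice depth $V_0$. We prove this for the continuum one-dimensional Bose gas with contact interactions, keeping all Bloch bands and all site occupations. In a system of fixed size, the time-averaged Bose-Hubbard model is generically accurate for $\exp[(2+o(1))\sqrt{V_0/E_R}]$ tunneling times at best, and $\hbar\omega=\sqrt{J\Delta}$ attains this exponent. Heating itself is far slower. Dressed ground and thermal states of a slightly corrected model survive for at least $\exp\exp[(2/3-o(1))\sqrt{V_0/E_R}]$ tunneling times, even if the number of atoms is equally large.

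## I. Introduction

Shaking an optical lattice changes how atoms tunnel in it. A driven gas can therefore stand in for a static system that would be hard to build [1]. This replacement rests on two approximations [2], each valid for a limited time.

The first is the restriction to the lowest Bloch band. For one atom, interband transitions are exponentially weak in the photon number $\Delta/\hbar\omega$ [3], as in the exponential adiabatic theorem [4]. Many-body counterparts, including stretched-exponential bounds, are known for gapped lattice systems [5–7].

The second is averaging over the driving period. For bounded local interactions, the heating time is at least exponential in $\omega$ [8,9]. These theorems exclude bosons, because a highly occupied site can absorb a photon directly. Slow heating of lattice bosons has nevertheless been observed [10] and attributed to the rarity of such sites [11].

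The two approximations pull the frequency in opposite directions. Sun and Eckardt [12] studied their competition numerically, for four bosons on eight sites in two bands. They found an optimal frequency, at which the heating time grows with the lattice depth faster than the tunneling time. We are not aware of a proof of this behavior, or of a rigorous growth law.

In this article we give both, starting from the continuum Schrödinger equation. Two time scales appear. The time for which the averaged Hubbard model is accurate, which is what Ref. [12] monitors, is exponential in $\sqrt{V_0/E_R}$, and we determine the exponent. The time for which thermal states do not heat is at least doubly exponential.

The main difficulty is that high bands are wide and poorly separated, so the continuum problem is not a weakly perturbed on-site model. We map it exactly to a lattice problem, using the folding operator of local cosine bases [13]. Hopping in all excited bands is then small relative to the on-site energy and can be summed to all orders. We combine this with Agmon weights [14], local Schrieffer-Wolff transformations [15], form-weighted norms [16], and the idea of keeping relatively bounded terms in the unperturbed Hamiltonian [17]. The iteration follows Refs. [9,18]. Occupation cutoffs are a standard tool for lattice bosons; see, e.g., Ref. [19].

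Section II defines the model, and Sec. III states the results. Section IV treats interband heating. Section V adds intraband heating and completes the proofs. Section VI concludes.

## II. System and model

We set $\hbar=k_L=E_R=1$ and $\lambda=\sqrt{V_0/E_R}$. Consider $N$ bosons on a ring of $M\ge5$ wells, with

$$
H(t)=\sum_{i=1}^N\big[(p_i-A(t))^2+\lambda^2\sin^2y_i\big]+g\sum_{i<j}\delta(y_i-y_j). \tag{1}
$$

Here $A=(\alpha/\pi)\sin\theta$, $\theta=\omega t$, and the period is $T=2\pi/\omega$. The number $\alpha$ is the driving strength $K/\hbar\omega$ of Ref. [12]. The forms (1) are closed, smooth in $t$, and have the common domain $H^1$. They therefore generate a unitary evolution preserving $H^1$ [20].

Let $E(k)=\sum_rE_re^{irk}$ be the lowest band of the undriven lattice, $4J$ its width, and $\Delta$ the gap above it. For large $\lambda$ [21],

$$
J\simeq 4\pi^{-1/2}\lambda^{3/2}e^{-2\lambda},\qquad \Delta\simeq2\lambda .
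$$

We choose the Bloch functions positive at the well center, which gives the usual Wannier function $w$ [22]. Let $b_x$ annihilate its translate to well $x$, and put $n_x=b_x^\dagger b_x$ and $U=g\int w^4$. The two approximations predict

$$
H_{\rm eff}=-J\mathcal J_0(\alpha)\sum_x(b_{x+1}^\dagger b_x+{\rm H.c.})+\frac U2\sum_xn_x(n_x-1), \tag{2}
$$

where $\mathcal J_0$ is a Bessel function. As in Ref. [12], we hold $\alpha$ and $U/J>0$ fixed as the depth grows.

We also fix $0<\epsilon<1/10$ and take $\lambda$ sufficiently large. Constants $c,C>0$ depend only on parameters declared fixed. In Theorems 1 and 2 they do not depend on $N$ or $M$.

## III. The low- and the high-frequency approximation

For an integer $q\ge2$, consider the frequency window

$$
e^{5\epsilon\lambda}q^2J\le\omega\le e^{-5\epsilon\lambda}\Delta/q . \tag{3}
$$

Define $\eta=e^{4\epsilon\lambda}(J/\omega+\omega/\Delta)$, so that $q\eta\le2e^{-\epsilon\lambda}$. Let $\mathcal S_q$ be the space of lowest-band $N$-atom states with all $n_x\le q$. We compress $H_{\rm eff}$ to this space. The exact dynamics (1) is never truncated.

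**Theorem 1.** *Assume (3) and $N\le qM$. There are a time-independent Hermitian operator $D$ on $\mathcal S_q$ and a $T$-periodic isometry $Y(t)$ from $\mathcal S_q$ into the full Hilbert space such that the following hold for unit vectors $\psi\in\mathcal S_q$.*

*(a) $D$ is a sum of local terms that decay exponentially with their range, and*

$$
\pm(D-H_{\rm eff})\le Ce^{-\epsilon\lambda}J\sum_x(1+n_x^2),\qquad \|D-H_{\rm eff}\|\le CMJq^4\eta^2 . \tag{4}
$$

*(b) $\|Y(0)\psi-\psi\|\le CMq\eta$. Moreover, $|\langle O\rangle_{Y(0)\psi}-\langle O\rangle_\psi|\le CMq\eta$ for every Hermitian $O=\sum o_{xx'}b_x^\dagger b_{x'}$ with $\max_x\sum_{x'}|o_{xx'}|\le1$.*

*(c) Let $\psi_t=e^{-iDt}\psi$, and let $\Psi(t)$ be the exact solution starting from $Y(0)\psi$. Up to a global phase,*

$$
\|\Psi(t)-Y(t)\psi_t\|^2\le[\lambda qM(1+t)]^C\,e^{-q}\int_0^t\sum_x\|e^{n_x}\psi_s\|\,ds . \tag{5}
$$

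The observables in (b) include the lowest-band population and the zero-quasimomentum occupation monitored in Ref. [12]. Per site, the dressing changes them by a vanishing amount at every system size.

For thermal states, the right side of (5) can be controlled.

**Theorem 2 (heating time).** *Fix $\bar n,\beta_0>0$. Assume (3), $q\ge\lambda^2$, and $N\le\bar nM$. Let $\rho_\beta$ be the Gibbs state of $D$, with $\beta_0/J\le\beta\le\infty$, and let $\rho\le e^{q/4}\rho_\beta$ be a density matrix. For all $M,t\le e^{cq}$, the exact evolution of $Y(0)\rho Y(0)^\dagger$ is within $e^{-cq}$ of*

$$
Y(t)\,e^{-iDt}\rho\,e^{iDt}\,Y(t)^\dagger
$$

*in trace norm.*

In particular, a dressed Gibbs state returns to itself at every period up to this time, with error $e^{-cq}$. The window (3) allows $q=\min\{\sqrt{\omega/J},\Delta/\omega\}$, up to a factor $e^{-5\epsilon\lambda}$. Since $\epsilon$ is arbitrary, the choice $\omega=J^{1/3}\Delta^{2/3}$ gives a lifetime

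$$
\frac{J\tau_{\rm heat}}{\hbar}\ \ge\ \exp\exp\Big[\big(\tfrac23-o(1)\big)\sqrt{V_0/E_R}\Big]. \tag{6}
$$

The allowed systems are so large that their many-body bandwidth far exceeds both $\omega$ and $\Delta$.

Reference [12] instead switches the drive on suddenly and compares with $H_{\rm eff}$ itself. To treat this protocol, fix $M$, $N$, and $0<\delta_0<1$. Let $\tau(\omega)$ be the first multiple of $T$ at which the evolutions under (1) and (2) differ by more than $\delta_0$ in trace norm, for some lowest-band initial state with a definite number of atoms at most $N$. For $\delta_0=0.2/N$, the deviation monitored in Ref. [12] does not exceed its threshold $0.2$ before $\tau$.

**Theorem 3 (accuracy time).** *Fix $0<\gamma<1$. Uniformly for $e^{\gamma\lambda}J\le\omega\le e^{-\gamma\lambda}\Delta$,*

$$
J\tau(\omega)\ge e^{-o(\lambda)}\min\{\omega/J,\ \Delta/\omega\}^2 . \tag{7}
$$

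*If $\mathcal J_0(2\alpha)\ne0$, then also $J\tau(\omega)\le C\Delta/J$. In that case the supremum of $J\tau$ over this range is $e^{(2+o(1))\lambda}$, and $\omega=\sqrt{J\Delta}$ attains the exponent.*

## IV. Interband heating

### A. A single atom

Put $a=2(1-\epsilon)\lambda$ and $\sigma=e^{-a/2}$. From $\sigma^2\le e^{2\epsilon\lambda}J$ and $J/\omega+\omega/\Delta\ge2\sqrt{J/\Delta}$ we obtain

$$
\sigma+\omega+\lambda^{1/2}\sigma^2/\omega\le\eta,\qquad \omega^2\sigma^2+\lambda^{1/2}\sigma^4\le J\eta^2,\qquad J\le\eta^2 . \tag{8}
$$

*One well.* On $I=(-\pi/2,\pi/2)$, let $h_0=p^2+\lambda^2\sin^2y$, with a Dirichlet condition at the left end and a Neumann condition at the right. By the harmonic approximation [23], its lowest eigenvalue is $e_0\simeq\lambda$ and the next is $\simeq3\lambda$. Its ground state $\varphi>0$ has $\varphi(0)^2\asymp\int\varphi^4\asymp\lambda^{1/2}$. Set $Q=1-|\varphi\rangle\langle\varphi|$ and $h=h_0-e_0\ge\lambda Q$. We use the norm

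$$
\|u\|_+^2=\|u\|^2+\lambda^{-1}\int_I\big(|u'|^2+\lambda^2\sin^2y\,|u|^2\big),
$$

which satisfies $\|u\|_\infty\le C\lambda^{1/4}\|u\|_+$. On the form domain of $h$, $\|u\|_+^2$ is uniformly equivalent to $\langle u,(1+h/\lambda)u\rangle$. The dual norm is $\|\cdot\|_-$, and "form norm" means the norm of a map from $+$ to $-$.

Since $\int_0^{\pi/2}\sin y\,dy=1$, there are a small $d>0$ and an odd Lipschitz function $\phi$, both independent of $\lambda$, such that:

- $\phi=0$ on the center $|y|\le d$;
- $\phi=\pm1/2$ on the end zones $\pm y\ge\pi/2-d$;
- $a|\phi'|\le(1-\epsilon/2)\lambda|\sin y|$.

For $|b|\le a$ and $u_b=e^{b\phi}u$, Agmon's identity reads

$$
{\rm Re}\langle e^{2b\phi}u,hu\rangle=\|u_b'\|^2+\langle u_b,(\lambda^2\sin^2y-b^2\phi'^2-e_0)u_b\rangle .
$$

With $1_c$ the indicator of the center, it gives

$$
\|e^{b\phi}u\|_+\le C\lambda^{-1}\|e^{b\phi}hu\|_-+C\|1_cu\| . \tag{9}
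$$

Consequently,

$$
\|e^{b\phi}\varphi\|_+\le C,\qquad \|e^{b\phi}h^{-1}Qf\|_+\le C\lambda^{-1}\|e^{b\phi}f\|_- . \tag{10}
$$

The first bound is (9) for $u=\varphi$. For the second, apply (9) with $-b$ to $u=h^{-1}Q1_cf$, using the first bound and $\|u\|\le\|f\|/\lambda$. By duality, $\|1_ch^{-1}Qf\|\le C\lambda^{-1}\|e^{b\phi}f\|_-$. Now apply (9) to $u=h^{-1}Qf$.

*Folding.* The Bloch fiber at quasimomentum $k$ has boundary condition $f(\pi/2)=e^{ik}f(-\pi/2)$. Extracting the factor $e^{iAy}$ removes $A$ from the kinetic energy and replaces $k$ by

$$
\xi=k-\alpha\sin\theta .
$$

Choose a smooth function $\vartheta$ on $[0,\pi/2]$ that vanishes outside the end zone and has $\vartheta(\pi/2)=\pi/4$. For $y>0$ define

$$
\begin{pmatrix}(Fu)(y)\\(Fu)(-y)\end{pmatrix}=\begin{pmatrix}\cos\vartheta&-e^{i\xi}\sin\vartheta\\e^{-i\xi}\sin\vartheta&\cos\vartheta\end{pmatrix}\begin{pmatrix}u(y)\\u(-y)\end{pmatrix}.
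$$

For real $\xi$, $F(\xi)$ is unitary and commutes with the potential. Also, $Fu$ satisfies the boundary condition with phase $\xi$ exactly when $u(-\pi/2)=0$. Thus $e^{iAy}F(\xi)$ maps the form domain of $h$ onto that of the Bloch fiber. In this moving frame the one-atom Hamiltonian is

$$
e_0+h+v,\qquad v=v_0(\xi)+\omega\cos\theta\,v_1(\xi).
$$

Here $v_0$ comes from differentiating $\vartheta$. It is a first-order form supported in the end zones, so its form norm is $O(\lambda^{1/2})$. The operator $v_1=\alpha F^{-1}(y/\pi+i\partial_\xi)F$, with the derivative acting on $F$ only, is bounded by $C$.

In $v$, terms carrying the left zone to the right have a factor $e^{i\xi}$, and the reverse terms have $e^{-i\xi}$. Hence, for $b={\rm Im}\,k$,

$$
e^{b\phi}\,v(k,\theta)\,e^{-b\phi}=v({\rm Re}\,k,\theta). \tag{11}
$$

This lets us work on the *wide strip* $|{\rm Im}\,k|\le a$, measuring vectors with the weight $e^{b\phi}$. A $2\pi$-periodic analytic scalar function bounded by $B$ there has $r$th Fourier coefficient at most $B\sigma^{2|r|}$. On the *narrow domain* $|{\rm Im}\,k|,|{\rm Im}\,\theta|\le7$, the weight can be dropped. Adjoints and real parts are always continued analytically from real arguments.

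*The driven orbital.* We seek $\zeta\perp\varphi$ with

$$
(h+v-i\omega\partial_\theta)(\varphi+\zeta)=\mathcal E(\varphi+\zeta),\qquad \mathcal E=\langle\varphi,v(\varphi+\zeta)\rangle . \tag{12}
$$

Equivalently, $\zeta$ is a fixed point of

$$
\mathcal F[\zeta]=h^{-1}Q(\mathcal E-v+i\omega\partial_\theta)(\varphi+\zeta).
$$

At $\omega=0$, Eqs. (10) and (11) show that $\mathcal F$ maps the weighted unit ball into a ball of radius $C\lambda^{-1/2}$, with Lipschitz constant $C\lambda^{-1/2}$. Its fixed point $\zeta_0(\xi)$ is periodic and analytic. It has energy $e_0+O(\lambda^{1/2})$, so it describes the lowest band. Therefore

$$
|E_r|\le C\lambda^{1/2}\sigma^{2|r|}\qquad(r\neq0). \tag{13}
$$

On the narrow domain $\zeta_0=O(\sigma)$, because $\varphi$ is $O(\sigma)$ in the end zones by (10).

Both sources at first order in $\omega$, namely $\cos\theta\,v_1$ and $\partial_\theta\zeta_0(\xi)$, equal $\cos\theta$ times a function of $\xi$. Solving the linearized fixed-point equation thus gives an approximation $\zeta_0(\xi)+\omega\cos\theta\,\zeta_1(\xi)$, with $\zeta_1$ bounded, that $\mathcal F$ moves by $O(\omega^2)$.

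Starting from it on $|{\rm Im}\,\theta|\le9$, iterate $\mathcal F$ a total of $q$ times, shrinking the $\theta$ strip by $1/q$ each time. By Cauchy's estimate and (3), successive differences shrink by the factor $C\lambda^{-1/2}+Cq\omega/\lambda\le1/e$. The result solves (12) for real arguments up to $O(e^{-q})$ in $\|\cdot\|_-$. On the wide strip it satisfies

$$
\begin{aligned}
\zeta&=\zeta_0(\xi)+\omega\cos\theta\,\zeta_1(\xi)+O(\omega^2),\\
\mathcal E&=E(\xi)-e_0+\omega\cos\theta\,\mathcal E_1(\xi)+O(\omega^2).
\end{aligned} \tag{14}
$$

The terms linear in $\omega$ are total $\theta$ derivatives, so their time averages vanish.

Decompose

$$
{\rm Re}\,\mathcal E=\bar e(\theta)+\tilde E(k)+\omega\partial_\theta\chi(k,\theta),
$$

where $\bar e$ is the $k$ average and $\chi$ has zero time average. Equation (14) gives

$$
\tilde E_0=0,\qquad \tilde E_r=\mathcal J_0(r\alpha)E_r+O(\omega^2\sigma^{2|r|})\quad(r\ne0). \tag{15}
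$$

By (8) and (13), on the narrow domain,

$$
\tilde E(k)=-2J\mathcal J_0(\alpha)\cos k+O(J\eta^2),\qquad \chi=O(\lambda^{1/2}\sigma^2/\omega)=O(\eta). \tag{16}
$$

Now set $\mathsf s=|\zeta\rangle\langle\varphi|-|\varphi\rangle\langle\zeta|$ and

$$
R=(1+\mathsf s)(1-\mathsf s^2)^{-1/2}e^{-i\chi(1-Q)},\qquad \mathcal U=e^{iAy}FR .
$$

For real arguments, $R$ is unitary and $R\varphi=e^{-i\chi}(\varphi+\zeta)/\|\varphi+\zeta\|$. On the narrow domain, $R-1$ and $\partial_\theta R$ are $O(\eta)$ as maps from $-$ to $+$. In the frame $\mathcal U$, after dropping the scalar $e_0+\bar e(\theta)$, the Hamiltonian is

$$
h+\mathsf t(k,\theta)+\tilde E(k)(1-Q)+O(e^{-q}),\qquad \mathsf t=Q\mathsf tQ. \tag{17}
$$

Indeed, (12) and Hermiticity determine the row and column of $\varphi$, up to the stated error in form norm. The remaining block defines $\mathsf t$, whose form norm on the narrow domain is at most $C(\lambda^{1/2}+\lambda\eta)\le C\lambda^{1/2}$.

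*The interaction amplitude.* Let $f_k=FR\varphi$, which equals $\varphi+O(\eta)$ in $\|\cdot\|_+$. We claim that, on the narrow domain,

$$
\mathcal I:=g\int_If_{k_1}^*f_{k_2}^*f_{k_3}f_{k_4}=U+O(J\eta),\qquad \overline{\mathcal I}=U+O(J\eta^2), \tag{18}
$$

where the bar denotes the time average.

Expand the integral around $\varphi$. Terms of second and higher order are $O(\lambda^{1/2}\eta^2)$. Since $\varphi^3$ has norm $O(\lambda^{1/2}\sigma^3)$ in the end zones, the linear terms are

$$
\langle\varphi^3,f_k-\varphi\rangle=\langle\varphi^3,\zeta-i\chi\varphi\rangle+O(\lambda^{1/2}\eta^2)
$$

and their conjugates. Averaging removes $\chi$ and the $\zeta_1$ term. The function $\langle\varphi^3,\zeta_0\rangle$ is $O(\lambda^{1/2})$ on the wide strip, so it is constant up to $O(\lambda^{1/2}\sigma^2)$ on the narrow domain.

The same expansion, with the same constant, holds for the normalized static Bloch functions proportional to $F(\varphi+\zeta_0)$. Their phase differs from the convention of Sec. II by $O(\sigma^2)$, because $\zeta_0(k)(0)/\varphi(0)$ is $O(\lambda^{-1/2})$ on the wide strip and real at $k=0$. Finally, $U$ is the average of the static amplitude over $k_1+k_2=k_3+k_4$. This gives $g\lambda^{1/2}\asymp U\asymp J$ and proves (18). It also shows that at $\theta=0$ the functions $f_k$ are within $O(\eta)$ of the static Bloch functions.

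### B. A local normal form

In the frame $\mathcal U$, the one-atom space is $\ell^2(\mathbb Z_M)\otimes L^2(I)$, so Fock space factorizes over sites. In this frame, $n_x$ counts atoms in the orbital $\varphi$ at site $x$, and $N_x$ counts all atoms there.

To construct a trial solution, we compress all operators to the space where every $N_x\le q$. The resulting error is estimated in Sec. V B. We identify $\mathcal S_q$ with the subspace without excited atoms and call its projector $P$.

For an arc $X$ of the ring, possibly the whole ring, let $H_X$ be the second quantization of $h$ on $X$. Let $P_X$ project onto its kernel, and put $\bar P_X=1-P_X$ and $G_X=(1+H_X/\lambda)^{1/2}$. For $B$ supported on $X$, define

$$
\|B\|_{\rm f}=\|G_X^{-1}BG_X^{-1}\|,\qquad \|B\|_{\rm g}=\max_\pm\|G_X^{\pm1}BG_X^{\mp1}\| .
$$

By interpolation, $\|B\|\le\|B\|_{\rm g}$. Enlarging $X$ adds to $G_X^2$ a nonnegative operator on the other sites, so it increases neither norm.

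We consider sums of terms $e^{il\theta}B_{X,l,m}$ that are supported on $X$, conserve the atom number, and obey $[n_x,B_{X,l,m}]=m_xB_{X,l,m}$. Each sum carries its decomposition, and adjoint terms have the same support. Put

$$
\|B\|_\kappa=\max_x\sum_{X\ni x}\sum_{l,m}e^{\kappa(|X|+|l|+|m|_1)}\|B_{X,l,m}\|_{\rm f},
$$

and define $\|B\|_\kappa^{\rm g}$ likewise with $\|\cdot\|_{\rm g}$.

Two overlapping terms satisfy $\|[S,B]\|_{\rm f}\le2\|S\|_{\rm g}\|B\|_{\rm f}$. Summing over the terms that meet $X$ costs a factor $|X|\le e^{\delta|X|}/(e\delta)$. Hence $\|[S,B]\|_{\kappa-\delta}\le4(e\delta)^{-1}\|S\|_\kappa^{\rm g}\|B\|_\kappa$. Applying this $n$ times with $\delta/n$ gives

$$
\frac1{n!}\|{\rm ad}_S^nB\|_{\kappa-\delta}\le\big(4\|S\|_\kappa^{\rm g}/\delta\big)^n\|B\|_\kappa . \tag{19}
$$

The next lemma is used for both kinds of heating. In it, $\mathsf o$ is a projection onto the terms to be removed. It preserves Hermiticity, and both $\mathsf o$ and $1-\mathsf o$ have norm at most 2.

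**Lemma.** *Let $\mathcal K=\mathcal K_0+L+Z+V$, where $Z,V$ are Hermitian, $\mathsf oZ=0$, and $\mathsf oV=V$. Let $\mu\ge\|Z\|_\kappa+\|V\|_\kappa$, with $\kappa\ge2$. Suppose that every Hermitian $V'=\mathsf oV'$ admits an anti-Hermitian $S$ such that, for all indices in $[\kappa-1,\kappa]$,*

$$
\begin{gathered}
[\mathcal K_0,S]=Z'-V',\quad \mathsf oZ'=0,\quad \Omega\|S\|_{\kappa'}^{\rm g}+\|Z'\|_{\kappa'}\le C\|V'\|_{\kappa'},\\
\mathsf o[L,S]=[L,S],\qquad \|[L,S]\|_{\kappa'-\delta}\le\nu\|S\|_{\kappa'}^{\rm g}/\delta .
\end{gathered} \tag{20}
$$

*If $q(\mu+\nu)/\Omega$ is small enough, there is a unitary $Y=e^{S_0}\cdots e^{S_{q-1}}$ with*

$$
Y^\dagger\mathcal KY=\mathcal K_0+L+Z+\sum_jZ_j'+Z''+V_q .
$$

*Here $S_j,Z_j'$ come from (20), $\mathsf oZ''=0$, and in the norms with index $\kappa-1$,*

$$
\sum_j\|S_j\|^{\rm g}\le\frac{C\|V\|_\kappa}\Omega,\qquad \|Z''\|\le\frac{C\mu\|V\|_\kappa}\Omega,\qquad \|V_q\|\le e^{-q}\|V\|_\kappa, \tag{21}
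$$

$$
Z''=(1-\mathsf o)\big[Z+\tfrac12(V+Z_0'),S_0\big]+O\big(\mu(\mu+\nu)\|V\|_\kappa/\Omega^2\big). \tag{22}
$$

*Proof.* Start with $Z_0=Z$ and $V_0=V$. At step $j$, apply (20) to $V_j$. Conjugation by $e^{S_j}$ gives $\mathcal K_0+L+Z_j+Z_j'+[L,S_j]+\mathcal R_j$, where

$$
\mathcal R_j=\sum_{n\ge1}\frac{(-{\rm ad}_{S_j})^n}{n!}\Big(Z_j+V_j+\frac{Z_j'-V_j+[L,S_j]}{n+1}\Big).
$$

Set $V_{j+1}=[L,S_j]+\mathsf o\mathcal R_j$ and $Z_{j+1}=Z_j+Z_j'+(1-\mathsf o)\mathcal R_j$. Lower the norm index by $2\delta_j$, where $\delta_j=\frac16\max\{q^{-1},(j+1)^{-2}\}$. The total loss is less than 1.

As long as $\|Z_j\|+\|V_j\|\le C_1\mu$, Eqs. (19) and (20) give

$$
\|[L,S_j]\|\le\frac{C\nu}{\Omega\delta_j}\|V_j\|,\qquad \|\mathcal R_j\|\le\frac{CC_1\mu}{\Omega\delta_j}\|V_j\| .
$$

By the smallness assumption, both are at most $\|V_j\|/10$. So $\|V_{j+1}\|\le\|V_j\|/e$, and the induction closes with $C_1$ determined by the constant in (20).

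With $Z''=\sum_j(1-\mathsf o)\mathcal R_j$, Eq. (21) follows from $\sum_je^{-j}/\delta_j\le C$. For (22), isolate the $n=1$ term of $\mathcal R_0$, and use $\|V_1\|\le C(\mu+\nu)\|V\|_\kappa/\Omega$ for the later steps. On a finite ring all series converge as forms, and each $e^{S_j}$ preserves the form domain. ∎

### C. Interacting atoms

Omit the remainder in (17) for now. We apply the lemma with $\kappa=3$ and

$$
\mathcal K_0=\sum_xH_x+\mathcal T,\qquad L=-i\omega\partial_\theta,\qquad Z+V=H_{\rm hop}+W .
$$

Here $\mathcal T$ and $H_{\rm hop}$ are the second quantizations of $\mathsf t$ and $\tilde E(1-Q)$, and $W$ is the transformed interaction. On a term supported on $X$, set $\mathsf oB=\bar P_XBP_X+P_XB\bar P_X$. Then $V=\mathsf oW$.

*Size of the interaction.* A two-atom function satisfies

$$
g\int_I|f(y,y)|^2dy\le CJ\int_I\|f(\cdot,y)\|_+^2\,dy .
$$

The Fourier coefficients of $FR$ in $(k,\theta)$ are $O(e^{-7(|r|+|l|)})$, both on $L^2$ and in $\|\cdot\|_+$. The phases $e^{iAy}$ cancel in the contact interaction.

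Expand all four factors $FR$, and split each into its $Q$ and $1-Q$ parts. Summing over pairs of atoms with the Cauchy-Schwarz inequality, a term that moves two atoms from $x_3,x_4$ to $x_1,x_2$ obeys

$$
|\langle\Phi,W_X\Phi'\rangle|\le CJe^{-7s}\,\big\langle(N_{x_1}+H_{x_1}/\lambda)N_{x_2}\big\rangle_\Phi^{1/2}\,\big\langle(N_{x_3}+H_{x_3}/\lambda)N_{x_4}\big\rangle_{\Phi'}^{1/2}. \tag{23}
$$

Here $s$ is the sum of the moduli of its eight Fourier indices. Since $|X|+|l|\le s+1$ and $|m|_1\le4$, we get $\|W\|_3\le CJq^2$. Also $\|H_{\rm hop}\|_3\le CJq$. So we may take $\mu=CJq^2\le C\omega$.

*Solving (20).* Let $B$ be a sum of terms with $B_X=\bar P_XB_XP_X$, and set $S_X^+=H_X^{-1}B_X$. Since $H_X\ge\lambda\bar P_X$,

$$
\Big[\sum_xH_x,S^+\Big]=B,\qquad \|S_X^+\|_{\rm g}\le2\|B_X\|_{\rm f}/\lambda .
$$

Consider the component of $\mathcal T$ with displacement $r$ and time harmonic $l$. Its commutator with $S_X^+$ is supported on the arc $X'$ obtained by widening $X$ by $|r|$ at both ends. Because $\mathsf t=Q\mathsf tQ$ and $Q\le h/\lambda$, the whole of this component inside $X'$ has f-norm at most $C\lambda^{1/2}e^{-7(|r|+|l|)}$. This bound depends neither on $|X'|$ nor on the number of excited atoms. Thus, for $\kappa'\le3$,

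$$
\|[\mathcal T,S^+]\|_{\kappa'}\le\frac C{\lambda^{1/2}}\sum_{r,l}(2|r|+1)\,e^{3(2|r|+|l|)-7(|r|+|l|)}\,\|B\|_{\kappa'}\le\frac{C}{\lambda^{1/2}}\|B\|_{\kappa'} .
$$

Each term of this commutator vanishes when multiplied by $P_{X'}$ on the left. Multiplying on the right by $P_{X'}$ and by $\bar P_{X'}$ splits the commutator as $\mathcal MB+B'$. The linear map $\mathcal M$ preserves the class of $B$ and has norm $O(\lambda^{-1/2})$. A Neumann series therefore solves

$$
(1+\mathcal M)B=-\sum_X\bar P_XV_X'P_X .
$$

Then $S=S^+-(S^+)^\dagger$ and $Z'=B'+B'^\dagger$ satisfy (20), with $\Omega=\lambda$ and $\nu=\omega$. Moreover $Z'P=0$.

By (3), $q(\mu+\nu)/\Omega\le Ce^{-5\epsilon\lambda}$. The lemma gives a periodic unitary $Y_1$, whose generators have total norm at most $CJq^2/\lambda\le C\eta$. Apart from $V_q$, the transformed Hamiltonian preserves $\mathcal S_q$ and acts there as

$$
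H_s(\theta)=P(H_{\rm hop}+W+Z'')P,\qquad \|Z''\|_2\le CJ^2q^4/\lambda\le CJq^2\eta . \tag{24}
$$

## V. Intraband and interband heating

### A. Removing the time dependence

On $\mathcal S_q$, both $\|\cdot\|_{\rm f}$ and $\|\cdot\|_{\rm g}$ reduce to the operator norm. We apply the lemma to $H_s-i\omega\partial_\theta$, with $\kappa=2$ and

$$
\mathcal K_0=-i\omega\partial_\theta,\qquad L=H_U:=\frac U2\sum_xn_x(n_x-1).
$$

Now $\mathsf o$ selects the harmonics $l\ne0$. Equations (16), (18), and (24) give $\|V\|_2\le CJq^2\eta$ and $\mu=CJq$.

Equation (20) is solved by $S_l=-V_l'/(l\omega)$, with $Z'=0$ and $\Omega=\omega$. For a single term, $[n_x^2,B]=m_x(n_xB+Bn_x)$. Hence $\|[H_U,B]\|\le Uq|m|_1\|B\|$, and we may take $\nu=Uq$. The smallness condition is $q^2J/\omega\ll1$, which holds by (3).

We obtain a periodic unitary $Y_2$, whose generators have total norm at most $C\eta$, and the static Hamiltonian

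$$
D=\overline{H_s}+Z''',\qquad \|Z'''\|_1\le CJ^2q^3\eta/\omega,\qquad \|D-H_U\|_1\le CJq . \tag{25}
$$

We define $Y(t)=\mathcal U^{\otimes N}Y_1Y_2$.

### B. Proof of Theorem 1

*(a)* Locality is contained in (25). By (16) and (18), the averaged hopping and interaction in (24) differ from $H_{\rm eff}$ by at most $CJ\eta^2\sum_xn_x^2$ as forms. Adding the bounds on $Z''$ and $Z'''$, and using $J\le\eta^2$ and $J/\omega\le\eta$, proves the second inequality in (4).

For the first inequality, note that $Z'''$ and the error term in (22) have local norm at most $CJe^{-\epsilon\lambda}$, by (3). It remains to treat the leading term of (22) in Sec. IV C. Since $Z$ and $Z_0'$ commute with $P$, and $PS_0P=0$, this term compresses to $\frac12P[V,S_0]P$. Equation (23) gives

$$
|\langle\psi,[V,S_0]\psi\rangle|\le C\|S_0\|_3^{\rm g}\sum_X|X|\,\|G_X^{-1}V_X\psi\|\le CJ\,\frac{Jq^3}\lambda\sum_x\|n_x\psi\| .
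$$

By (3), $Jq^3/\lambda\le Ce^{-10\epsilon\lambda}$, which proves the claim.

*(b)* At $t=0$, the one-atom embedding defined by $\mathcal U$ differs from the Wannier embedding by $O(\eta)$. This changes $\psi$ and $\langle O\rangle$ by $O(N\eta)$. Each generator $S$ obeys $\|S\|\le M\|S\|_1^{\rm g}$. For the compressed observable, it also obeys $\|[S,O]\|\le4qM\|S\|_1^{\rm g}$. Summing over the generators proves (b).

*(c)* Let $G=(M+\sum_xH_x/\lambda)^{1/2}$, and let $\mathsf w$ be either $1$ or $e^{N_x}$. Every generator satisfies

$$
\|\mathsf wGe^{\pm S}\Phi\|\le e^{C\|S\|_1^{\rm g}}\|\mathsf wG\Phi\| . \tag{26}
$$

To see this, differentiate $\|\mathsf wG\Phi_u\|^2$, where $\Phi_u=e^{uS}\Phi$. A term of $S^+$ starts with no excited atoms in $X$ and ends with $-\sum_{x'}m_{x'}$ of them. It therefore changes $N_x$ by at most $|m|_1$, and conjugation by $e^{\pm N_x}$ multiplies its g-norm by at most $e^{|m|_1}$. The same holds for its adjoint and for the generators of $Y_2$. So terms with $X\ni x$ contribute at most $2\|S\|_1^{\rm g}\|\mathsf wG\Phi_u\|^2$.

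For $X\not\ni x$, the anti-Hermitian operator $S_X$ commutes with $\mathsf w$ and with $G^2-G_X^2$. It contributes at most $2\|S_X\|_{\rm g}\|G_X\mathsf w\Phi_u\|^2$. Since $\sum_X\|S_X\|_{\rm g}G_X^2\le\|S\|_1^{\rm g}G^2$, Gronwall's inequality gives (26).

Work in the frame $\mathcal U$, and take the trial solution $\Phi=Y_1Y_2\psi_t$. By (26),

$$
\|e^{N_x}G\Phi\|\le C\sqrt M\,\|e^{n_x}\psi_t\| .
$$

Let $\tilde H$ be the exact, untruncated Hamiltonian in this frame. The residual $(i\partial_t-\tilde H)\Phi$ has three sources.

1. The remainder in (17) has form bound $CNe^{-q}$ relative to $G^2$.
2. The two remainders $V_q$ have form bounds $CMe^{-q}$ relative to $G^2$. By (26), these persist after multiplication by $Y_1$ and $Y_2$.
3. The Hamiltonian can leave the truncated space. It moves at most two atoms, so only the component of $\Phi$ with some $N_x\ge q-1$ contributes. That component has $G$-norm at most $e^{1-q}\sum_x\|e^{N_x}G\Phi\|$. The form bound of $\tilde H$ relative to $G^2$ is polynomial in $\lambda,N,M$, by (23) with $N_x\le N$.

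Together these give

$$
\|G^{-1}(i\partial_t-\tilde H)\Phi\|\le(\lambda qM)^Ce^{-q}\sum_x\|e^{n_x}\psi_t\| .
$$

For the exact solution, positivity of both potentials in (1) gives

$$
\Big|\frac d{dt}\langle H(t)\rangle\Big|\le2|\dot A|\sqrt{N\langle H(t)\rangle}.
$$

The initial energy is polynomially bounded by (26), and $FR$ and its inverse are bounded in $\|\cdot\|_+$. Hence $\|G\Psi(t)\|\le(\lambda qM)^C(1+t)$. Finally,

$$
\frac d{dt}\|\Psi-\Phi\|^2\le2\|G\Psi\|\,\|G^{-1}(i\partial_t-\tilde H)\Phi\| ,
$$

and integration proves (5). ∎

### C. Proof of Theorem 2

We show that, in the state $\rho_\beta$,

$$
\Lambda:=\langle e^{2n_x}\rangle\le2e^q . \tag{27}
$$

It suffices to treat finite $\beta$, since $\beta=\infty$ follows as a limit. Put $j=\lfloor q/4\rfloor$, so that $j\ge4\bar n$ for large $\lambda$.

Suppose $\Lambda>2e^{4j}$. Then configurations with $n_x>2j$ carry at least half of $\Lambda$. In every configuration, at least half the sites hold at most $2\bar n$ atoms. So there is a site $x'\ne x$ such that the projector $\Pi$ onto $\{n_x>2j,\ n_{x'}\le2\bar n\}$ satisfies $\langle e^{2n_x}\Pi\rangle\ge\Lambda/4$.

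Let $B=\Sigma e^{n_x}\Pi$, where the partial isometry $\Sigma$ moves $j$ atoms from $x$ to $x'$. Then

$$
\langle B^\dagger B\rangle\ge\Lambda/4,\qquad \langle BB^\dagger\rangle\le e^{2j}\Lambda .
$$

The move changes $H_U$ by $Uj(n_{x'}-n_x+j)\le-Uj^2/2$. Only terms of $D-H_U$ touching $x$ or $x'$ fail to commute with $B$. Conjugating such a term by $e^{n_x}$ costs at most $e^{|m|_1}$, so (25) gives $\|[D-H_U,B]e^{-n_x}\|\le CJq$. Therefore

$$
\langle B^\dagger[D,B]\rangle\le(-Uj^2/2+CJq)\langle B^\dagger B\rangle .
$$

On the other hand, Jensen's inequality in the eigenbasis of $D$ gives the energy-entropy balance inequality [24],

$$
\beta\,\frac{\langle B^\dagger[D,B]\rangle}{\langle B^\dagger B\rangle}\ge\ln\frac{\langle B^\dagger B\rangle}{\langle BB^\dagger\rangle}\ge-2j-\ln4 .
$$

Since $\beta J\ge\beta_0$, these bounds contradict each other for large $q$. This proves (27).

Evolution under $D$ preserves the inequality $\rho\le e^{q/4}\rho_\beta$. Thus $\langle e^{2n_x}\rangle\le2e^{5q/4}$ at all times. Apply (5) to the eigenvectors of $\rho$ and average, using the Cauchy-Schwarz inequality. The error in trace norm is at most $[\lambda qM(1+t)]^Ce^{-3q/16}$. This is at most $e^{-cq}$ for $M,t\le e^{cq}$, if $c$ is small enough. ∎

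### D. Proof of Theorem 3

Take $q=\lceil\lambda^2\rceil$ and $\epsilon<\gamma/5$, so that (3) holds. As $N$ is fixed, $\mathcal S_q$ is the entire lowest band. The error (5) is $o(1)$ for $t\le e^{5\lambda}$, and $Y(0)=1+o(1)$ by Theorem 1(b). At stroboscopic times in this range, the exact evolution is therefore $e^{-iDt}+o(1)$, up to a phase.

By (4), $e^{-iDt}$ differs from $e^{-iH_{\rm eff}t}$ by at most $CJq^4\eta^2t$. Hence $J\tau\ge c\,q^{-4}\eta^{-2}$. Since $\epsilon$ is arbitrary, (7) follows.

For the upper bound, consider a single atom. Both operators $V$ to which we applied the lemma vanish on one-atom states, and so do all corrections built from them. Thus $D=\tilde E(k)$. We show that its second harmonic, which $H_{\rm eff}$ lacks, cannot be too small.

Let $z_0<z_1<\cdots$ be the static band energies at $k=\pi/2$. The Hill discriminant is entire of order $1/2$, has exactly the simple zeros $z_j$, and equals $2\cos k$ at $E(k)$ [25]. Its values at $E(0)$ and $E(\pi)$ are opposite, so its Hadamard product gives

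$$
\frac{E(\pi)-z_0}{z_0-E(0)}=\prod_{j\ge1}\frac{z_j-E(0)}{z_j-E(\pi)}\ge1+\frac{4J}{z_1}.
$$

Here $z_0-E(0)\simeq2J$ and $z_1\simeq3\lambda$. Therefore $E(0)+E(\pi)-2z_0\ge cJ^2/\lambda$. By (13), the left side equals $8E_2+O(\lambda^{1/2}\sigma^{12})$, so $E_2\ge cJ^2/\lambda$. If $\mathcal J_0(2\alpha)\ne0$, Eqs. (3) and (15) give $|\tilde E_2|\ge cJ^2/\lambda$.

On a ring with $M\ge5$, only harmonics with $|r|\ge3$ alias onto $r=2$, and their sum is $O(\lambda^{1/2}\sigma^6)=o(J^2/\lambda)$. So there are two allowed quasimomenta at which the values of $\tilde E(k)+2J\mathcal J_0(\alpha)\cos k$ differ by some $\delta E\ge cJ^2/\lambda$. By (16), $T\,\delta E=o(1)$.

Start from their equal superposition. At the stroboscopic time nearest $\pi/\delta E$, the exact state is almost orthogonal to the prediction of $H_{\rm eff}$. Hence $J\tau\le C\Delta/J$. ∎

## VI. Conclusions

The frequency window found numerically in Ref. [12] exists in the continuum model, with all bands included and no restriction on site occupations. Within it, the averaged Bose-Hubbard Hamiltonian is generically accurate for $(\Delta/J)^{1+o(1)}$ tunneling times at best. That limit is set by a static correction, not by energy absorption. Once such corrections are included, dressed ground and thermal states persist for at least $\exp[(\Delta/J)^{1/3-o(1)}]$ tunneling times.

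The results have several limits. They are asymptotic in the depth and give no numerical lifetime at, say, $V_0=14E_R$. The model omits transverse excitations and background noise. Theorem 2 allows doubly exponentially many atoms, but it does not take the thermodynamic limit at fixed depth. It also assumes dressed initial states, so it does not cover a sudden quench in a very large system. Finally, we have no matching upper bound for (6). Whether the exponent $2/3$ and the frequency $J^{1/3}\Delta^{2/3}$ are optimal for heating remains open.
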